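\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\ru}{{\underline{r}}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Xr}{\cX^{\ru}_{\red}}
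\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Irregular loci in the Emerton--Gee stack via Wach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be odd and let $K$ be a finite unramified extension of $\Qp$.
Bellovin, Borade, Hilado, Kansal, Lee, Levin, Savitt and Wiersema proved
that the reduced crystalline loci of $p$-bounded, non-Steinberg Hodge type
in the Emerton--Gee stack for $\GL_2$ are irreducible. We give an elementary
proof, valid in every rank, whose only input from integral $p$-adic Hodge
theory is Berger's classification of crystalline lattices by Wach modules.
We also recover the identification of these loci with the stacks
$\cZ^\tau(J)$ of Caraiani, Emerton, Gee and Savitt.
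\end{abstract}

\maketitle

\section{Introduction}

\subsection{Crystalline loci in the Emerton--Gee stack}
Fix an odd prime $p$ and an unramified extension $K/\Qp$ of degree $f$.
Let $\cX_d$ be the stack of rank $d$ \'etale $(\varphi,\Gamma)$-modules
for $K$, constructed in \cite{EG}. Its reduced substack $\cX_{d,\red}$ is
algebraic of finite type, and its $\Fpbar$-points are the representations
$\rhobar:G_K\to\GL_d(\Fpbar)$. Those $\rhobar$ that have a crystalline lift
of a given Hodge type $\ru=(r_{i,1}\ge\dots\ge r_{i,d})_{i\in\Z/f\Z}$ are
the $\Fpbar$-points of a reduced closed substack $\Xr$
\cite[Thm.~4.8.12]{EG}. Put $h_i=r_{i,1}-r_{i,d}$. We call $\ru$
\emph{$p$-bounded} if every $h_i$ is at most $p$, and \emph{Steinberg} if
every $h_i$ equals $p$. Irregular (that is, repeated) weights are allowed.

The purpose of this paper is to give a simple proof of the following
result, which for $d=2$ is the irreducibility theorem
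\cite[Cor.~4.19]{BBH}.

\begin{thm}[Corollary~\ref{cor:irreducible}]\label{thm:intro-main}
If $\ru$ is $p$-bounded and non-Steinberg, then $\Xr$ is irreducible.
\end{thm}

We know of two earlier proofs. The one in \cite{BBH} goes through the
stacks of Caraiani--Emerton--Gee--Savitt \cite{CEGSb,CEGSc}. It identifies
their potentially Barsotti--Tate stacks with substacks of $\cX_2$, finds a
tame type $\tau$ and a profile $J$ adapted to $\ru$, and embeds $\Xr$ in an
irreducible stack $\cZ^\tau(J)$ using the structure theorem of
Gee--Liu--Savitt \cite{GLS}. A calculation with extension groups then shows
that the dimensions agree. The other proof is Bartlett's
\cite{Bar21,Bar23}. It works in every rank, covers certain larger irregular
weights, and also gives a smoothness statement. It embeds the special fiber
of a stack of Breuil--Kisin modules with Galois action in a stack modeled
on a flag variety, by means of integrality estimates for the monodromy
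operator, and again concludes by comparing dimensions. For recent work
building on the theorem, see \cite{KLS1,KLS2}.

\subsection{Wach modules}
We work with the cyclotomic tower, over which $\cX_d$ is defined, and write
down all the crystalline lattices of type $\ru$. This requires no
Breuil--Kisin modules, no auxiliary stacks and no dimension formula, and it
does not use \cite{GLS}.

A Wach module is given by matrices $A_i$ and $C_i$ of power series in a
variable $t$, which describe $\varphi$ and a generator $\gamma$ of $\Gamma$.
Twist so that $r_{i,d}=0$ for all $i$, and put $E=t-p$. We look for Wach
modules with
\begin{equation}\label{eq:intro-form}
A_i=B_i\,\diag(E^{r_{i,1}},\dots,E^{r_{i,d}})\,(1+aE^{p-1}X_{i-1}),
\end{equation}
where $B_i$ is invertible, $X_{i-1}$ is the coefficient of $t$ in
$C_{i-1}$, and $a\in\Zp$ depends only on $p$. Let $\cO$ be the ring of
integers of a $p$-adic coefficient field, with residue field $\F$.

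\begin{thm}[Propositions~\ref{prop:family} and~\ref{prop:normal-form}]
\label{thm:intro-wach}
Let $\ru$ be $p$-bounded and non-Steinberg, and let $R$ be $\cO$ or $\F$.
For each $B\in\GL_d(R[\![t]\!])^f$ there are unique matrices $C_i$ that,
together with \eqref{eq:intro-form}, define a Wach module. Every Wach
module of type $\ru$ over $R$ arises in this way.
\end{thm}

Theorem~\ref{thm:intro-main} follows because invertible matrices lift from
$\F$ to $\cO$, and any two of them can be joined by a line. The last factor
of \eqref{eq:intro-form} is the key to the proof. It makes $\gamma$ trivial
modulo $tE^p$ on the Frobenius pullback, whereas a general basis gives only
$tE^{p-1}$. With the extra power of $E$, the equations for the $C_i$ define
a contraction as soon as one $h_i$ is less than $p$. The same congruence
reduces the second half of Theorem~\ref{thm:intro-wach} to the fact that
$0,1,\dots,p-1$ are distinct modulo $p$.

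Both halves have precedents. Solving for $\gamma$ by successive
approximation is Wach's method in the Fontaine--Laffaille range
\cite{Wach}. It was applied to families in \cite{BLZ}, and Wach modules
were used to study crystalline extensions of characters in \cite{CD}. Here
we let the matrix of $\varphi$ depend on that of $\gamma$ and solve for both
at once. The normal form is a cyclotomic analogue of
\cite[Thm.~4.22]{GLS}. Separating eigenvalues modulo $p$ is an idea from the
Sen operator arguments of Drinfeld and Bhatt--Lurie; see \cite{GL,Pham,BGK}
for related arguments with Breuil--Kisin modules, including new proofs of
the theorem of \cite{GLS}.

In \cite{BBH}, irreducibility is a corollary of the following statement
(Theorem~4.17 there), whose notation is recalled in
Section~\ref{sec:cegs}. We prove it as well.

\begin{thm}[Theorem~\ref{thm:Z}]\label{thm:intro-Z}
For every non-scalar tame type $\tau$ and every profile $J$, a
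representation $\rhobar:G_K\to\GL_2(\Fpbar)$ lies on $\cZ^\tau(J)$ if and
only if it has a crystalline lift of Hodge type $r(\tau,J)$.
\end{thm}

This statement concerns the Kummer tower, and for it we do use \cite{GLS}
and the dimension formula, in an argument adapted from \cite{Bar21,Bar23}
and \cite[\S3]{BBH}. We do not need the isomorphism of potentially
Barsotti--Tate stacks proved in \cite{BBH}, nor the calculation with
extension groups. That isomorphism and the inclusions of \cite[\S5]{BBH}
are separate results, which we do not reprove.

\subsection{Outline of the paper}
Section~\ref{sec:wach} reviews Wach modules. Section~\ref{sec:points}
proves Theorems~\ref{thm:intro-wach} and~\ref{thm:intro-main}.
Section~\ref{sec:cegs} is needed only for Theorem~\ref{thm:intro-Z}.

\subsection{Notation and conventions}
Our normalizations are those of \cite{BBH}. The residue field of $K$ is
$k$, and its embeddings $\kappa_i:k\hookrightarrow\Fpbar$, for
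$i\in\Z/f\Z$, satisfy $\kappa_{i+1}^p=\kappa_i$. The same symbols denote
their lifts to $W(k)$. The cyclotomic character has Hodge--Tate weights
$-1$, and functors to Galois representations are covariant. The ring $\cO$
contains the images of the $\kappa_i$ and is enlarged whenever convenient.
A \emph{point} of a stack is an $\Fpbar$-point, and irreducibility is meant
geometrically. We write $x^{r_i}$ for
$\diag(x^{r_{i,1}},\dots,x^{r_{i,d}})$.

\section{Wach modules and \'etale
\texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}\label{sec:wach}

\subsection{The base ring}
The ring $\Zp[\![T]\!]$ carries the endomorphism $\varphi(T)=(1+T)^p-1$ and
the commuting action $c(T)=(1+T)^c-1$ of $c\in\Zp^\times$. Write
$\Zp^\times=\Delta\times\Gamma$ with $\Delta=\mu_{p-1}$, and let
$\gamma=1+p$, a topological generator of $\Gamma$. Set
\[
q=\varphi(T)/T,\qquad t=\prod_{c\in\Delta}c(T),\qquad E=t-p.
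\]

\begin{lemma}\label{lem:ring}
We have $\Zp[\![T]\!]^\Delta=\Zp[\![t]\!]$, and $E/q$ is a unit of
$\Zp[\![T]\!]$. There are units $w,\varepsilon$ of $\Zp[\![t]\!]$, with
$\varepsilon(0)\equiv1\pmod p$, such that
\[
\varphi(t)=wtE^{p-1},\qquad \gamma(t)=t+\varepsilon tE.
\]
\end{lemma}

\begin{proof}
The invariant series $t$ is a unit multiple of $T^{p-1}$, and the lowest
term of a nonzero invariant series has degree divisible by $p-1$. This
gives the first claim. At $T=\zeta_p-1$ the value of $t$ is $p$, so $q$
divides $E$. The quotient has constant term $-1$, so it is a unit. Hence
each factor $c(q)$ in $\varphi(t)=t\prod_{c\in\Delta}c(q)$ is a unit
multiple of $E$. Finally, $\gamma(t)-t$ vanishes at $T=0$ and at
$T=\zeta_p-1$, that is, at $t=0$ and at $t=p$. It therefore has the form
$\varepsilon tE$, and its linear coefficient is
$-p\varepsilon(0)=(1+p)^{p-1}-1\equiv-p\pmod{p^2}$.
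\end{proof}

Let $R$ be either $\cO$ or a finite type $\F$-algebra, and put
$S=R[\![t]\!]$, with $\varphi$ and $\gamma$ acting $R$-linearly. The ring
$S$ is complete for the ideal $I=(p,t)$, and neither $t$ nor $E$ is a zero
divisor. On any free $S$-module with a semilinear action of $\gamma$ that
is trivial modulo $t$, there is an $R$-linear operator
$\nabla=(\gamma-1)/t$. It satisfies
$\nabla(sx)=\nabla(s)\gamma(x)+s\nabla(x)$. Since
$\gamma(E)=(1+\varepsilon t)E$, we have
\begin{equation}\label{eq:eigen}
\nabla(E^j)=\varepsilon_jE^j,\qquad\text{where}\quad
\varepsilon_j=\frac{(1+\varepsilon t)^j-1}{t}\equiv j\pmod{(p,t)}.
\end{equation}

\subsection{Wach modules}

\begin{defn}
A \emph{Wach module} of rank $d$ over $R$ is a tuple
$N=(N_i)_{i\in\Z/f\Z}$ of free $S$-modules of rank $d$, each with a
semilinear action of $\gamma$ that is trivial modulo $t$, together with
$\gamma$-equivariant linear injections $\Phi_i:\varphi^*N_{i-1}\to N_i$
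whose cokernels are killed by a power of $E$.

If $R$ is $\cO$ or a finite field, we say that $N$ has \emph{type $\ru$} if
the elementary divisors of $\Phi_i$ over the discrete valuation ring
$S_{(E)}$ are $E^{r_{i,1}},\dots,E^{r_{i,d}}$.
\end{defn}

Put $\cG=1+t\Mat_d(S)$. Given bases $\beta_i$ of the $N_i$, written as row
vectors, define matrices by $\Phi_i(1\otimes\beta_{i-1})=\beta_iA_i$ and
$\gamma(\beta_i)=\beta_iC_i$. The conditions on $\gamma$ are then
\begin{equation}\label{eq:commute}
C_i\in\cG,\qquad C_i=A_i\,\varphi(C_{i-1})\,\gamma(A_i)^{-1}.
\end{equation}

\subsection{Galois representations}
Let $W(k)$ act on $N_{i-1}$, the source of $\Phi_i$, through $\kappa_i$.
Since $\gamma-1$ maps $I^nN_i$ into $I^{n+1}N_i$, the action of $\gamma$
extends to a continuous action of $\Gamma$. The $p$-adic completion of
$\bigoplus_iN_i[1/t]$ is thus an \'etale $(\varphi,\Gamma)$-module with
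$R$-coefficients. When $R$ is $\cO$ or a finite field, we write $V(N)$ for
the corresponding representation of $G_K$. These constructions commute with
change of coefficients.

\begin{thm}[Berger]\label{thm:berger}
Suppose that all $r_{i,m}\ge0$. The $G_K$-stable $\cO$-lattices in
crystalline representations of Hodge type $\ru$ are, up to isomorphism,
exactly the $V(N)$ with $N$ a Wach module of type $\ru$ over $\cO$.
\end{thm}

\begin{proof}
We translate from \cite{Ber}. By Proposition~III.4.2 there, lattices in
crystalline representations with non-negative weights are equivalent to
finite free $W(k)[\![T]\!]$-modules $N'$ with commuting semilinear actions
of $\varphi$ and $\Zp^\times$, such that $\Zp^\times$ acts continuously
and is trivial on $N'/TN'$, and a power of $q$ kills $N'/\varphi^*N'$. By
Theorem~III.4.4 there, $D_{\mathrm{cris}}=(N'/TN')[1/p]$ as a filtered
$\varphi$-module, where $\Fil^j$ is spanned by the image of
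$\{x\in N':\varphi(x)\in q^jN'\}$.

An action of $\cO$ passes to $N'$ by functoriality. Lifting an $\cO$-basis
of each component of $N'/TN'$ and averaging over $\Delta$ gives
$\Delta$-invariant $\cO[\![T]\!]$-bases. Hence $N=(N')^\Delta$ is a Wach
module in our sense, and $N'=N\otimes_S\cO[\![T]\!]$. Conversely, this
formula produces a module $N'$ as above from any $N$.

It remains to compare the type $\underline{s}$ of $N$ with the Hodge type
$\ru$. Let $D_i$ be the $\kappa_i$-part of $D_{\mathrm{cris}}$. As $q$
divides $\varphi(T)$, we have
$(\varphi^*N'_{i-1}/q)[1/p]=D_i\otimes_{\Qp}\Qp(\zeta_p)$. In this module
the image of $\Phi_i^{-1}(q^jN'_i)[1/p]$ is free of rank
$\#\{m:s_{i,m}\ge j\}$ over $\cO\otimes_{\Zp}\Qp(\zeta_p)$, and it contains
$\Fil^jD_i$. So $r_{i,m}\le s_{i,m}$ for all $i,m$. On the other hand,
$\det A_i$ is a unit times $E^{\sum_m s_{i,m}}$, so the equality of the
Hodge and Newton numbers of $D_{\mathrm{cris}}$ reads
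$\sum_{i,m}r_{i,m}=\sum_iv_p(\det A_i(0))=\sum_{i,m}s_{i,m}$. Therefore
$\ru=\underline{s}$.
\end{proof}

\section{Points of \texorpdfstring{$\Xr$}{the crystalline locus}}
\label{sec:points}

In this section $\ru$ is $p$-bounded and non-Steinberg. Twisting by a
crystalline character is an automorphism of $\cX_d$, so we may and do
assume that $r_{i,d}=0$ for all $i$.

\subsection{A family of Wach modules}
By \eqref{eq:eigen}, $\varepsilon_{p-1}$ is a unit of $\Zp[\![t]\!]$. Let
$a\in\Zp$ be the value of $w/\varepsilon_{p-1}$ at $t=p$, so that
$w-a\varepsilon_{p-1}=bE$ for some $b\in\Zp[\![t]\!]$. Write each
$C\in\cG$ as $1+tX+t^2X'$, with $X\in\Mat_d(R)$ and $X'\in\Mat_d(S)$, and
set
\[
Y(C)=1+aE^{p-1}X\in\GL_d(S).
\]

\begin{lemma}\label{lem:key}
For $C\in\cG$ we have
\[
Y(C)\,\varphi(C)\,\gamma(Y(C))^{-1}=1+tE^pZ(C)
\]
with $Z(C)\in\Mat_d(S)$. For every $n\ge0$, the class of $Z(C)$ modulo
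$I^n$ depends only on the class of $C$ modulo $tI^n$.
\end{lemma}

\begin{proof}
Put $Y=Y(C)$. Lemma~\ref{lem:ring} and \eqref{eq:eigen} give
\[
\varphi(C)=1+wtE^{p-1}X+w^2t^2E^{2p-2}\varphi(X'),\qquad
\gamma(Y)=Y+a\varepsilon_{p-1}tE^{p-1}X.
\]
Hence
\[
Y\varphi(C)-\gamma(Y)
=tE^p\bigl(bX+awE^{p-2}X^2+w^2E^{p-2}Y\,t\varphi(X')\bigr),
\]
and $Z(C)$ is the expression in parentheses times $\gamma(Y)^{-1}$. For
$n\ge1$, the class of $C$ modulo $tI^n$ determines $X$ modulo $p^n$ and
$X'$ modulo $I^{n-1}$. Since $\varphi(I)\subset I$, it determines $X$, $Y$,
$\gamma(Y)^{-1}$ and $t\varphi(X')$ modulo $I^n$.
\end{proof}

\begin{prop}\label{prop:family}
For each $B=(B_i)\in\GL_d(S)^f$ there is a unique tuple $(C_i)\in\cG^f$
such that \eqref{eq:commute} holds with
\begin{equation}\label{eq:form}
A_i=B_i\,E^{r_i}\,Y(C_{i-1}).
\end{equation}
The formation of the resulting Wach module $N_B$ commutes with change of
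$R$. If $R$ is $\cO$ or a finite field, then $N_B$ has type $\ru$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key}, the equations to be solved are $C_i=F_i(C_{i-1})$,
where
\[
F_i(C)=B_i\,\bigl(1+tE^p\,E^{r_i}Z(C)E^{-r_i}\bigr)\,
(1+\varepsilon t)^{-r_i}\,\gamma(B_i)^{-1}.
\]
The operation $Z\mapsto E^pE^{r_i}ZE^{-r_i}$ multiplies each entry by a
power of $E$ with exponent at least $p-h_i\ge0$. As
$\gamma(B_i)\equiv B_i\pmod t$, it follows that $F_i$ maps $\cG$ to $\cG$.
As $E\in I$, it also follows that
\[
C\equiv C'\pmod{tI^n}\quad\Longrightarrow\quad
F_i(C)\equiv F_i(C')\pmod{tI^{n+p-h_i}}.
\]
Because $\ru$ is non-Steinberg, $\sum_i(p-h_i)>0$. So
$F_f\circ\dots\circ F_1$ is a contraction of the complete space $\cG$. Its
unique fixed point is $C_0$, which determines the other $C_i$.
Compatibility with change of $R$ follows from uniqueness, and the type can
be read off from \eqref{eq:form}.
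\end{proof}

\subsection{The normal form}

\begin{prop}\label{prop:normal-form}
Let $R$ be $\cO$ or a finite field. Every Wach module $N$ of type $\ru$
over $R$ is isomorphic to $N_B$ for some $B\in\GL_d(S)^f$.
\end{prop}

\begin{proof}
We first diagonalize $\nabla$ on $S/E^p$. By \eqref{eq:eigen} it is
triangular in the $R$-basis $1,E,\dots,E^{p-1}$, with diagonal entries
congruent to $0,1,\dots,p-1$ modulo $p$. The differences of these entries
are units. So there is an eigenbasis $e_0,\dots,e_{p-1}$ with
$e_j\equiv E^j\pmod{E^{j+1}}$, and the projection onto each $Re_j$ is a
polynomial in $\nabla$ with coefficients in $R$.

Choose bases $\beta_i$ of $N$, with matrices $A_i,C_i$. Fix $i$, and use
$\Phi_i$ to regard $P=\varphi^*N_{i-1}$ as a submodule of $N_i$. The
entries of $E^pA_i^{-1}$ lie in $S[1/E]\cap S_{(E)}=S$, so
$E^pN_i\subset P$. By Lemma~\ref{lem:key}, the basis
\[
\alpha=(1\otimes\beta_{i-1})\,Y(C_{i-1})^{-1}
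\]
of $P$ is fixed by $\gamma$ modulo $tE^p$. It therefore identifies $P/E^pP$
with $R^d\otimes_RS/E^p$, with $\nabla$ acting on the second factor alone.

The $S$-submodule $E^pN_i/E^pP$ is stable under $\nabla$, by
\eqref{eq:eigen} and the Leibniz rule. Applying the projections, we find
$R$-submodules $L_j\subset R^d$ with
\[
E^pN_i/E^pP=\bigoplus_{j=0}^{p-1}L_j\otimes e_j.
\]
Each $L_j$ is a direct summand of $R^d$, because $P/E^pN_i$ embeds in the
free $R$-module $N_i/E^pN_i$. For $j<p-1$ we have $L_j\subset L_{j+1}$,
because the coefficient of $e_{j+1}$ in $Ee_j$ is $1$. We can thus choose
$g_i\in\GL_d(R)$ and integers $p\ge s_1\ge\dots\ge s_d\ge0$ such that $L_j$
is spanned by the columns of $g_i$ whose index $m$ satisfies $p-s_m\le j$.

Since $e_j,\dots,e_{p-1}$ span the ideal of $S/E^p$ generated by $E^j$, the
vectors $\alpha g_i\diag(E^{p-s_1},\dots,E^{p-s_d})$ form a basis of
$E^pN_i$. They are therefore equal to $E^p\beta_iB_i'$ for some
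$B'_i\in\GL_d(S)$, which says that
\[
A_i=B'_i\,\diag(E^{s_1},\dots,E^{s_d})\,g_i^{-1}\,Y(C_{i-1}).
\]
Comparing elementary divisors gives $s_m=r_{i,m}$.

Now replace $\beta_{i-1}$ by $\beta_{i-1}g_i$, for all $i$ at once. The
$g_i$ are constant, so this replaces $A_i$ by $g_{i+1}^{-1}A_ig_i$ and
$Y(C_{i-1})$ by $g_i^{-1}Y(C_{i-1})g_i$. In the new bases \eqref{eq:form}
holds with $B_i=g_{i+1}^{-1}B'_i$. The uniqueness in
Proposition~\ref{prop:family} gives $N\cong N_B$.
\end{proof}

\subsection{Irreducibility}

\begin{thm}\label{thm:points}
A representation $\rhobar:G_K\to\GL_d(\Fpbar)$ has a crystalline lift of
Hodge type $\ru$ if and only if, after enlarging $\F$, it is isomorphic to
$V(N_B)\otimes_\F\Fpbar$ for some $B\in\GL_d(\F[\![t]\!])^f$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:berger} and Propositions~\ref{prop:family}
and~\ref{prop:normal-form}, the crystalline $\cO$-lattices of type $\ru$
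are the $V(N_{\widetilde B})$ with $\widetilde B\in\GL_d(\cO[\![t]\!])^f$.
The reduction of $V(N_{\widetilde B})$ is $V(N_B)$, where $B$ is the
reduction of $\widetilde B$, and every $B$ has a lift $\widetilde B$.
\end{proof}

\begin{cor}\label{cor:irreducible}
The stack $\Xr$ is irreducible.
\end{cor}

\begin{proof}
It is nonempty by Theorem~\ref{thm:points}. Take any two of its points,
given by $B,B'\in\GL_d(\F[\![t]\!])^f$. Put $B(z)=(1-z)B+zB'$, let
$D\in\F[z]$ be the value of $\prod_i\det B_i(z)$ at $t=0$, and let
$R=\F[z,1/D]$. Then $\Spec R$ is an open subset of the affine line
containing $0$ and $1$, and $B(z)\in\GL_d(R[\![t]\!])^f$. The Wach module
$N_{B(z)}$ defines a morphism $\Spec R\to\cX_{d,\red}$. By
Theorem~\ref{thm:points} it sends every closed point into $\Xr$, so it
factors through $\Xr$.

Thus any two points of $\Xr$ lie on a common irreducible component. If
there were more than one component, we would get a contradiction by
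choosing, on each of two components, a point lying on no other.
\end{proof}

\section{Comparison with the CEGS stacks}\label{sec:cegs}

We now take $d=2$ and prove Theorem~\ref{thm:intro-Z}. The Hodge type $\ru$
is still $p$-bounded and non-Steinberg, but we drop the normalization
$r_{i,2}=0$. We call $\rhobar$ \emph{tr\`es ramifi\'ee} if it is a twist of
a tr\`es ramifi\'ee extension of the trivial character by the cyclotomic
character.

\subsection{Restriction to the Kummer tower}
Let $\cO^\flat$ be the tilt of the ring of integers of $\mathbf{C}_p$. Let
$v\in\cO^\flat$ be a compatible system of $p$-power roots of a uniformizer
$\pi$ of $K$, and let $K_\infty/K$ be the extension that they generate. For
a finite type $\F$-algebra $R$, let $\Lambda_R$ be the $v$-adic completion
of $\cO^\flat\otimes_{\F_p}R$. It contains
$(k\otimes R)[\![v]\!]=R[\![v]\!]^f$, and so is a product of $f$ factors
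indexed by the $\kappa_i$.

For $B\in\GL_2(R[\![v]\!])^f$, let $M_B$ be the \'etale $\varphi$-module
over $(k\otimes R)(\!(v)\!)$ whose Frobenius from the $\kappa_{i-1}$-part
to the $\kappa_i$-part has matrix $B_iv^{r_i}$. We abbreviate this tuple of
matrices to $Bv^{\ru}$. When $R$ is a finite field, $M_B$ corresponds to a
representation $V_\infty(M_B)$ of $G_{K_\infty}$, which we view over
$\Fpbar$. We use four known results.

\begin{itemize}
\item[(a)] If $\rhobar$ is a point of $\Xr$, then
$\rhobar|_{G_{K_\infty}}\cong V_\infty(M_B)$ for some $B$. This is the
mod~$p$ consequence of \cite[Thm.~4.22]{GLS}, applied to a twist of the
dual of a lift. (That paper uses contravariant functors and the opposite
sign for weights.)

\item[(b)] The dimension of $\Xr$ is $\#\{i:h_i>0\}$
\cite[Thm.~4.8.14]{EG}.

\item[(c)] The groupoid $\cX_2(R)$ is naturally equivalent to that of rank
two projective \'etale $\varphi$-modules over $\Lambda_R[1/v]$ with a
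commuting continuous semilinear action of $G_K$ \cite[Prop.~2.7.8]{EG}. For
finite $R$, the Galois representation is the module of
$\varphi$-invariants.

\item[(d)] A representation has a potentially Barsotti--Tate lift of some
tame type if and only if it is not tr\`es ramifi\'ee
\cite[Lem.~A.5]{CEGSc}. Restriction to $G_{K_\infty}$ is injective on the
isomorphism classes of such representations, and identifies them with the
points of a stack $\cZ^{\mathrm{dd}}$ of \'etale $\varphi$-modules
\cite[Thm.~5.1.2]{CEGSb}.
\end{itemize}
It is through (d) that the points of the substacks
$\cZ^\tau(J)\subset\cZ^{\mathrm{dd}}$ are regarded as representations of
$G_K$.

\begin{lemma}\label{lem:tres}
If an irreducible closed substack of $\cX_{2,\red}$ has a point $\rhobar$
with $\Hom_{G_K}(\rhobar(1),\rhobar)=0$, then none of its points is tr\`es
ramifi\'ee.
\end{lemma}

\begin{proof}
By (d) and \cite[Thm.~4.8.12]{EG}, the points that are not tr\`es
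ramifi\'ee form a closed locus. Every other point satisfies
$\Hom_{G_K}(\rhobar(1),\rhobar)\ne0$, or dually
$H^2(G_K,\operatorname{ad}\rhobar\,(2))\ne0$. This condition is also
closed, since Galois cohomology is computed in families by a perfect
complex \cite[\S5.1]{EG}. An irreducible closed substack lies in one of
these two closed loci, and the hypothesis excludes the second.
\end{proof}

In the next proof, the construction of the Galois action and the use of
dimensions follow Bartlett \cite{Bar21,Bar23}. The truncation of Frobenius
matrices goes back to \cite{PR}.

\begin{prop}\label{prop:kummer}
A representation $\rhobar$ is a point of $\Xr$ if and only if it is not
tr\`es ramifi\'ee and $\rhobar|_{G_{K_\infty}}\cong V_\infty(M_B)$ for some
$B$.
\end{prop}

\begin{proof}
\emph{Step 1: a contraction.} Let $\zeta=(1,\zeta_p,\dots)\in\cO^\flat$.
Let $(\Lambda,\lambda)$ be either $(R[\![v]\!]^f,v^2)$ or
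$(\Lambda_R,\zeta-1)$. The valuation of $\zeta-1$ is $p/(p-1)$ times that
of $v$, so in both cases $\lambda v^p$ divides
$\varphi(\lambda)=\lambda^p$. We claim that if $B,B'\in\GL_2(\Lambda)$ are
congruent modulo $\lambda$, then there is a unique $g\equiv1\pmod\lambda$
with
\begin{equation}\label{eq:isom}
gBv^{\ru}=B'v^{\ru}\varphi(g).
\end{equation}
Indeed, $g\mapsto B'v^{\ru}\varphi(g)v^{-\ru}B^{-1}$ preserves
$1+\lambda\Mat_2(\Lambda)$. It turns a congruence modulo $\lambda v^n$ in
the factor $i-1$ into a congruence modulo $\lambda v^{n+p-h_i}$ in the
factor $i$. Its $f$-th iterate is therefore a contraction.

\emph{Step 2: the Galois action.} Let $B\in\GL_2(R[\![v]\!])^f$ and
$\sigma\in G_K$. Since $\sigma(v)/v\equiv1\pmod{\zeta-1}$, Step~1 gives a
unique $D_\sigma\equiv1\pmod{\zeta-1}$ with
\[
D_\sigma\,\sigma(Bv^{\ru})=Bv^{\ru}\varphi(D_\sigma).
\]
By uniqueness, $\sigma\mapsto D_\sigma$ is a cocycle that is trivial on
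$G_{K_\infty}$. It is continuous, as the iteration converges uniformly in
$\sigma$. By (c) we obtain an object $\xi(B)\in\cX_2(R)$, compatibly with
change of $R$. When $R$ is a finite field, it extends $V_\infty(M_B)$ to
$G_K$.

If $g\in\GL_2(R[\![v]\!])^f$ satisfies \eqref{eq:isom}, then
$gD_\sigma\sigma(g)^{-1}$ has the properties that characterize the cocycle
of $B'$. So $g$ is an isomorphism $\xi(B)\to\xi(B')$. In particular, by
Step~1, truncating $B$ modulo $v^2$ changes $\xi(B)$ by an isomorphism
congruent to $1$ modulo $v^2$.

\emph{Step 3: an inclusion.} Let $U\cong(\GL_2\times\Mat_2)^f$ be the
variety of those $B$ that have degree at most one in $v$. Let $\cY$ be the
reduced closure of the image of $\xi:U\to\cX_{2,\red}$, which is
irreducible. The stack $\Xr$ contains a sum of characters
$\rhobar_0=\chi_1\oplus\chi_2$. After an unramified twist of $\chi_1$ we
have $\Hom_{G_{K_\infty}}(\rhobar_0(1),\rhobar_0)=0$, because the mod $p$
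cyclotomic character is nontrivial on $G_{K_\infty}$. By (a), some point of
$\cY$ has the same restriction to $G_{K_\infty}$ as $\rhobar_0$. So
Lemma~\ref{lem:tres} applies to $\cY$, and by
Corollary~\ref{cor:irreducible} it applies to $\Xr$. Neither has a tr\`es
ramifi\'ee point, so (a) and (d) give $\Xr\subset\cY$.

\emph{Step 4: equality.} Let $H\subset U$ consist of those $g$ such that
$g_{i-1}(0)$ is upper triangular whenever $h_i>0$. Fix a point $B$ of $U$.
For $g\in H(R)$, the matrix $v^{\ru}\varphi(g)v^{-\ru}$ lies in
$\GL_2(R[\![v]\!])^f$ because $h_i\le p$. Hence \eqref{eq:isom} defines
some $B'\in\GL_2(R[\![v]\!])^f$. Truncating it, we obtain $B''\in U(R)$ and
an isomorphism $\xi(B)\to\xi(B'')$ congruent to $g$ modulo $v^2$. The
universal $g$ thus gives a morphism from $H$ to the fiber of $\xi$ over
$\xi(B)$. It is injective on points, since the isomorphism determines $g$.
So every nonempty fiber of $\xi$ over a point has dimension at least
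$\dim H$.

Choose a smooth morphism $Q\to\cY$, of relative dimension $m$, from an
irreducible variety. Then $U\times_\cY Q$ has dimension $\dim U+m$ and
dominates $Q$. The bound on the fibers gives
\[
\dim\cY=\dim Q-m\le\dim U-\dim H=\#\{i:h_i>0\}.
\]
By (b) and Step~3, $\Xr=\cY$. So every $\xi(B)$ over a finite field is a
point of $\Xr$, and the proposition follows from (a), (d) and Step~3.
\end{proof}

\subsection{Finite type points of
\texorpdfstring{$\cZ^\tau(J)$}{Z(tau,J)}}
Let $\tau=\eta\oplus\eta'$ be a non-scalar tame inertial type. We identify
tame characters with their reductions. Put $f'=f$ if $\tau$ is principal
series and $f'=2f$ if it is cuspidal, and put $e'=p^{f'}-1$. Let $K'$ be
obtained by adjoining $\pi^{1/e'}$ to the unramified extension of $\Qp$ of
degree $f'$. Indices now run over $\Z/f'\Z$. Breuil--Kisin modules for $K'$
are written in a variable $u$ with $u^{e'}=v$. In the $i$-th factor,
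inertia acts on $u$ through the fundamental character $\omega'_i$, and
$(\omega'_{i+1})^p=\omega'_i$. Write
$\eta/\eta'=\prod_i(\omega'_i)^{\gamma_i}$ with $0\le\gamma_i\le p-1$.

A \emph{profile} is a subset $J\subset\Z/f'\Z$, required in the cuspidal
case to contain exactly one of $i$ and $i+f$ for each $i$. Let $\delta_i$
be $1$ for $i\in J$ and $0$ otherwise, and set
\[
(s_i,t_i)=
\begin{cases}
(p-2-\gamma_i+\delta_i,\ \gamma_i+1-\delta_i)&\text{if }i-1\in J,\\
(\gamma_i-\delta_i,\ 0)&\text{if }i-1\notin J.
\end{cases}
\]
The $s_i$ are $f$-periodic, and there are $f$-periodic integers $\theta_i$
with $\eta'=\prod_i(\omega'_i)^{\theta_i-t_i}$ \cite[App.~A]{CEGSc}. The
Hodge type $\ru=r(\tau,J)$ is given by
$r_i=(1-\theta_i,\,-s_i-\theta_i)$. It is $p$-bounded. It is also
non-Steinberg: if every $s_i$ were $p-1$, the $\gamma_i$ would be all $0$
or all $p-1$, and $\tau$ would be scalar.

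Let $\cC^{\tau,\BT,1}$ be the special fiber of the stack of Barsotti--Tate
Breuil--Kisin modules of type $\tau$ from \cite{CEGSb}. An $\F$-point $\gM$
has bases $(x_i,y_i)$ over $\F[\![u]\!]$ on which inertia acts through
$(\eta,\eta')$. In the cuspidal case we choose them so that the involution
$\mathfrak{c}\in\Gal(K'/K)$ fixing $\pi^{1/e'}$ exchanges $x_i$ and
$y_{i+f}$. With $\ell_i=\sum_{j=0}^{f'-1}p^j\gamma_{i-j}$, compatibility
with the descent data says that the Frobenius matrices have the form
\[
\begin{pmatrix}a_i&u^{e'-\ell_i}b_i\\ u^{\ell_i}c_i&d_i\end{pmatrix},
\qquad a_i,b_i,c_i,d_i\in\F[\![v]\!],
\]
and that $(a,b,c,d)_{i+f}=(d,c,b,a)_i$ in the cuspidal case. As $K$ is
unramified, the height and determinant conditions of \cite[\S4.2]{CEGSb}
say that every inertial isotypic part of each of these maps has
one-dimensional cokernel. Each such part has determinant $a_id_i-vb_ic_i$
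over $\F[\![v]\!]$, so the conditions amount to
\begin{equation}\label{eq:det}
a_id_i-vb_ic_i\in v\,\F[\![v]\!]^\times.
\end{equation}

By \cite[Prop.~5.4.2, Thm.~5.4.3]{CEGSc}, the stack $\cC^{\tau,\BT,1}$ has
$2^f$ irreducible components $\cC^\tau(J)$, indexed by the profiles, and
$a_i(0)$ vanishes identically on $\cC^\tau(J)$ exactly when $i\in J$. The
stack $\cZ^\tau(J)$ is the scheme-theoretic image of $\cC^\tau(J)$ under
$\gM\mapsto\gM[1/u]^{\Gal(K'/K)}$. This morphism is proper \cite{CEGSb}, so
the points of $\cZ^\tau(J)$ are the images of the points of $\cC^\tau(J)$
\cite[Lem.~3.2.14]{EGimage}.

\begin{thm}\label{thm:Z}
A representation $\rhobar$ is a point of $\cZ^\tau(J)$ if and only if it
has a crystalline lift of Hodge type $\ru=r(\tau,J)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:kummer} and (d), it is enough to show that the
points of $\cZ^\tau(J)$, as \'etale $\varphi$-modules, are the $M_B$. We do
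this by a condensed form of the argument of \cite[\S3]{BBH}.

Let $\cL(J)\subset\cC^{\tau,\BT,1}$ be the closed locus where $a_i(0)=0$
for $i\in J$ and $d_i(0)=0$ for $i\notin J$. By \eqref{eq:det} these loci
cover $\cC^{\tau,\BT,1}$, and $\cL(J)$ consists of the modules for which
every matrix
\[
B'_i=\begin{pmatrix}v^{-\delta_i}a_i&b_i\\ c_i&v^{\delta_i-1}d_i\end{pmatrix}
\]
lies in $\GL_2(\F[\![v]\!])$. Here $B'_0,\dots,B'_{f-1}$ are arbitrary, so
$\cL(J)$ is irreducible, by joining two tuples by a line as in
Corollary~\ref{cor:irreducible}. The $2^f$ loci $\cL(J)$ are therefore the
$2^f$ components. Since $a_i(0)$ vanishes identically on $\cL(J)$ exactly
when $i\in J$, we get $\cL(J)=\cC^\tau(J)$.

Put $\mu_i=\theta_i-t_i$ and $m_i=\sum_{j=0}^{f'-1}p^j\mu_{i-j}$. Then
$\eta'=(\omega'_i)^{m_i}$ and $\eta=(\omega'_i)^{m_i+\ell_i}$, so the
vectors
\[
u^{-m_i-\ell_i}x_i,\qquad u^{-m_i}v^{-\delta_i}y_i
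\]
form inertia-invariant bases of the factors of $\gM[1/u]$. We have
$pm_{i-1}-m_i=e'\mu_i$ and $p\ell_{i-1}-\ell_i=e'\gamma_i$. Hence in these
bases the $i$-th Frobenius matrix is
\[
B'_i\,\diag\bigl(v^{\delta_i-\gamma_i-\mu_i},\
v^{1-p\delta_{i-1}-\mu_i}\bigr).
\]
The two exponents are $(r_{i,1},r_{i,2})$ if $i-1\in J$, and
$(r_{i,2},r_{i,1})$ otherwise. Exchange the two basis vectors at each
$i\notin J$, and call the resulting bases $\beta_i$. The Frobenius matrices
become $B_iv^{r_i}$, where
\[
B_i=\Pi^{1-\delta_i}B'_i\,\Pi^{1-\delta_{i-1}},\qquad
\Pi=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Again $B_0,\dots,B_{f-1}$ are arbitrary. This settles the principal series
case.

In the cuspidal case, the relation $B'_{i+f}=\Pi B'_i\Pi$ becomes
$B_{i+f}=B_i$. By construction $\mathfrak{c}(\beta_i)=\beta_{i+f}D_i$,
where $D_i$ is a diagonal matrix of powers of $u$ that does not depend on
$B$. When $B=1$, the commutation of $\mathfrak{c}$ with $\varphi$ reads
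$D_i=\varphi(D_{i-1})$, which forces $D_i=1$ for all $i$. So for every $B$
the vectors $\beta_i+\beta_{i+f}$ are invariant under $\Gal(K'/K)$, and
they identify $\gM[1/u]^{\Gal(K'/K)}$ with $M_B$.
\end{proof}

\end{document}
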